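\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[1]{\langle #1\rangle}
\title[Exact blow--up rates]{Exact Blow--up Rates for Volterra Equations of Fractional and Higher Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{45D05, 45M05, 34C11, 34E05}
\keywords{Volterra equations, blow--up rate, regular variation, Kiguradze's problem}

\begin{document}
\begin{abstract}
We find the exact blow--up rate for superlinear Volterra equations whose kernel varies regularly at zero with index $\alpha-1$ and whose nonlinearity varies regularly with index $p>1$. The result holds for every real $\alpha\in(0,4]$ and every integer $\alpha\le 11$, and it fails for every larger integer. It proves the rates predicted by Roberts and Olmstead for these orders. It also settles the remaining cases $5\le n\le 11$ of Kiguradze's problem on the equation $y^{(n)}=y^p$. When $p=1$ we obtain exact rates for explosive and global solutions, for all $\alpha>0$.
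\end{abstract}
\maketitle

\section{Introduction}
We study how fast unbounded solutions of
\begin{equation}\label{vie}
x(t)=H(t)+\int_0^tW(t-s)\,r(s)f(x(s))\,ds,\quad 0\le t<T\le\infty,
\end{equation}
tend to infinity. The kernel is required to obey
\begin{equation}\label{W}
W\in C((0,\infty);[0,\infty)),\quad W\in\RV_0(\alpha-1),\quad \alpha>0,
\end{equation}
and, if $T=\infty$, to grow at most polynomially. We call $\alpha$ the \emph{order} of the equation. For the nonlinearity we assume
\begin{equation}\label{f}
f\in C((0,\infty);(0,\infty)),\quad f\in\RV_\infty(p),\quad p\ge1,\quad \lim_{x\to\infty}f(x)/x=\infty.
\end{equation}
The forcing $H$ is bounded on $[0,T)$, and $r\in C([0,T);(0,\infty))$ tends to $1$ as $t\to T^-$. These hypotheses are in force throughout.

Appleby and Patterson \cite{AP} found exact rates, both at blow--up and for global solutions, for the equation $x'=w*f(x)$ with $w(0)>0$. This is the case $\alpha=2$ of \eqref{vie}. Their proof reduces the problem to $z''=w(0)f(z)$, which has a first integral. They point out that the rates given by Roberts and Olmstead \cite{RO} for other kernels start from an assumed form of the solution and lack a proof. For general orders, blow--up criteria are available \cite{BY,FLLX}, as are bounds with unequal constants \cite{My}. Evtukhov and Samoilenko \cite{ES} give exact rates for ordinary differential equations, within classes of solutions whose regular behaviour is assumed.

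The gap between bounds and rates is a real one, because solutions can oscillate in $\log(T-t)$. Kiguradze \cite[Problem 16.4]{KC} asked whether all blow--up solutions of $y^{(n)}=y^p$ are asymptotic to a power of $T-t$. The answer is yes for $n\le2$ \cite{KC}. Astashova proved the same for $n=3,4$ \cite{A05}, and for any $n$ when $p$ is close enough to $1$ \cite{A17}. Kozlov \cite{Ko} found oscillating solutions for large $n$, and Astashova and Vasilev \cite{AV} found them for every $n\ge12$. To our knowledge the orders $5\le n\le11$ have remained open; see \cite{A24} for a recent account.

Our main result is that, for $p>1$ and $\alpha\in(0,4]\cup\{5,\dots,11\}$,
\[
\lim_{t\to T^-}\frac{(T-t)\,W(T-t)\,f(x(t))}{x(t)}=\frac1{\mathrm B(\alpha,m)},\quad m:=\frac{\alpha}{p-1},
\]
where $\mathrm B$ is the Beta function. Among integer orders this range is optimal. We do not settle non--integer orders above $4$, nor which exponents $p$ permit oscillation when $n\ge12$. Also, at $\alpha=2$ the results of \cite{AP} allow nonlinearities which are not regularly varying, and ours do not.

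The proof rescales \eqref{vie} to a convolution equation on the line and shows that this equation has only the constant solution. For $\alpha\le4$ we use multipliers of Popov and Zames--Falb type \cite{ZF}. For larger orders and moderate $p$ we use a Lyapunov function modelled on those of Zeeman and Zeeman \cite{ZZ}. In the remaining cases the theorem of Mallet-Paret and Smith \cite{MS} reduces the problem to periodic solutions. We exclude these by an entropy inequality, derived from inequalities of Lebedev--Milin and Szeg\H{o}. The last two arguments need finitely many values of elementary functions, which are recorded in the text.

Section \ref{s2} states the blow--up rate for $p>1$, and Section \ref{s3} treats $p=1$. Section \ref{s4} deals with Kiguradze's problem and Section \ref{s5} gives examples. The lemmas are proved in Section \ref{s6} and the theorems in Section \ref{s7}.

\section{Blow--up Rates}\label{s2}
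We consider solutions which obey
\begin{equation}\label{x}
x\in C([0,T);(0,\infty)),\quad x(t)\to\infty\ \text{ and }\ x(t)\sim\max_{s\le t}x(s)\ \text{ as }t\to T^-.
\end{equation}
\begin{remark}\label{rem}
The last condition in \eqref{x} is automatic if $W$ is nondecreasing, since the integral in \eqref{vie} is then nondecreasing. It also holds if $r\equiv1$, $H$ and $f$ are nondecreasing, and $f$ is locally Lipschitz. In that case the comparison principle gives $x(\cdot+h)\ge x$ for $h>0$.
\end{remark}

\begin{theorem}\label{T1}
Suppose $p>1$ and $\alpha\in(0,4]\cup\{5,\dots,11\}$, and put $m=\alpha/(p-1)$. If a solution of \eqref{vie} obeys \eqref{x}, then $T<\infty$ and
\[
\lim_{t\to T^-}\frac{(T-t)\,W(T-t)\,f(x(t))}{x(t)}=\frac{\Gamma(m+\alpha)}{\Gamma(m)\Gamma(\alpha)}.
\]
\end{theorem}

Theorem \ref{T1} rests on the following Liouville theorem. Define the probability density
\[
k(\tau)=e^{-m\tau}(1-e^{-\tau})^{\alpha-1}/\mathrm B(\alpha,m),\quad\tau>0.
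\]
\begin{theorem}\label{T2}
Let $p$, $\alpha$ and $m$ be as in Theorem \ref{T1}. If $v\in C(\R)$ obeys $0<\inf v\le\sup v<\infty$ and
\begin{equation}\label{lim}
v(t)=\int_0^\infty k(\tau)\,v(t-\tau)^p\,d\tau,\quad t\in\R,
\end{equation}
then $v\equiv1$.
\end{theorem}

\section{Growth Rates of Nearly Linear Equations}\label{s3}
Let $\bar W(t)=\int_0^tW(s)\,ds$. For $\xi\ge\xi_0$, with $\xi_0$ large, define $\ell(\xi)$ by
\begin{equation}\label{ell}
\Gamma(\alpha+1)\,\bar W(\ell(\xi))\,f(\xi)=\xi .
\end{equation}
Then $\ell(\xi)\to0$ and $\ell\in\RV_\infty(-(p-1)/\alpha)$. Following the notation of \cite{AP}, put
\[
F_B(x)=\int_x^\infty\ell(\xi)\,\frac{d\xi}\xi,\qquad F_U(x)=\int_{\xi_0}^x\ell(\xi)\,\frac{d\xi}\xi .
\]
When $p=1$ no restriction on the order is needed.

\begin{theorem}\label{T3}
Suppose $p=1$ and $\alpha>0$, and let a solution of \eqref{vie} obey \eqref{x}. Then $T<\infty$ if and only if $F_B$ is finite. Moreover,
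\[
\lim_{t\to T^-}\frac{F_B(x(t))}{T-t}=1\ \text{ if }T<\infty,\qquad
\lim_{t\to\infty}\frac{F_U(x(t))}{t}=1\ \text{ if }T=\infty .
\]
\end{theorem}
If $W(t)\sim w(0)t$ as $t\to0^+$, Theorems \ref{T1} and \ref{T3} give the rates of \cite{AP}. For $w(0)=0$, that paper shows only that global solutions grow more slowly than when $w(0)>0$. Theorem \ref{T3} supplies the exact rate.

\section{Extensions to Higher--Order Differential Equations}\label{s4}
\begin{theorem}\label{T4}
Let $1\le n\le11$, $p>1$ and $m=n/(p-1)$. Let $a$ be continuous, with $a(t)\to a_0>0$ as $t\to T^-$, where $T<\infty$. Every solution of $y^{(n)}=a(t)|y|^p\operatorname{sgn}y$ with $y(t)\to+\infty$ as $t\to T^-$ obeys
\[
y(t)\sim\Big(\frac{m(m+1)\cdots(m+n-1)}{a_0}\Big)^{1/(p-1)}(T-t)^{-m}.
\]
\end{theorem}
The coefficient may depend on $y$ and its derivatives, provided it tends to $a_0$ along the solution. For each $n\ge12$ there is a $p>1$ such that $y^{(n)}=y^p$ has a solution $(T-t)^{-m}h(\log(T-t))$, with $h$ positive, periodic and nonconstant \cite{AV}. Thus Theorems \ref{T1}, \ref{T2} and \ref{T4} all fail at these orders. In particular, \emph{Kiguradze's question has a positive answer for all $p>1$ if and only if $n\le11$.}

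\section{Examples}\label{s5}
\begin{example}
Consider the Caputo equation $D^\alpha x=x^p$ with $0<\alpha<1$, $p>1$ and $x(0)>0$. By Remark \ref{rem} and Theorem \ref{T1},
\[
x(t)\sim\big(\Gamma(m+\alpha)/\Gamma(m)\big)^{1/(p-1)}(T-t)^{-m}.
\]
For $\alpha=1/2$ and $p=2$ this reads $x(t)\sim(\pi(T-t))^{-1/2}$.
\end{example}
\begin{example}
Let $x'=w*f(x)$ and $x(0)>0$, with $w(t)=te^{-t}$ and $f(x)=(x+e)\log^\beta(x+e)$. Here $\alpha=3$ and $\ell(\xi)\sim(\log\xi)^{-\beta/3}$. If $0<\beta<3$, the solution is global and $\log x(t)\sim((1-\beta/3)t)^{3/(3-\beta)}$. If $\beta>3$, it blows up and $\log x(t)\sim((\beta/3-1)(T-t))^{-3/(\beta-3)}$.
\end{example}

\section{Preliminary Results and Lemmas}\label{s6}
We use Potter's bounds, the uniform convergence theorem and Karamata's theorem \cite{BGT} freely. The letters $c$ and $C$ denote positive constants which may change from line to line.

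\subsection{Rescaling}
The first lemma uses passage times of geometric levels, as in \cite{BY}.

\begin{lemma}\label{Lscale}
Suppose \eqref{vie} and \eqref{x} hold, and let $t^\nu\to T^-$. Put $\xi_\nu=x(t^\nu)$ and $u_\nu(s)=x(t^\nu+\ell(\xi_\nu)s)/\xi_\nu$. Along a subsequence, $u_\nu$ converges pointwise on $(-\infty,0]$ to a continuous function $u$ with $u(0)=1$ and
\begin{equation}\label{anc}
u(s)=\frac1{\Gamma(\alpha)}\int_{-\infty}^s(s-s')^{\alpha-1}u(s')^p\,ds'.
\end{equation}
If $p>1$, then $T<\infty$ and we may suppose $(T-t^\nu)/\ell(\xi_\nu)\to S\in(0,\infty)$. The convergence and \eqref{anc} then hold on $(-\infty,S)$, and there $c\le(S-s)^mu(s)\le C$.
\end{lemma}
\begin{proof}
For $j\ge j_0$ let $t_j$ be the first time at which $x=2^j$. Put $\ell_j=\ell(2^j)$ and $g=rf(x)$. By \eqref{x}, $g\asymp f(2^j)$ on $[t_j,t_{j+1}]$. Evaluating \eqref{vie} at $t_{j+1}$ gives $\bar W(t_{j+1}-t_j)\le C\bar W(\ell_j)$, so
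\begin{equation}\label{dbl}
t_{j+1}-t_j\le C\ell_j .
\end{equation}
Hence $t_{j+1}-t_i\le C_\epsilon2^{\epsilon(j-i)}\ell_i$ for $j\ge i$ and each $\epsilon>0$. There is an $N$ such that $\bar W(\lambda t)\le C\lambda^N\bar W(t)$ for $\lambda\ge1\ge t$. (If $T<\infty$, we may first modify $W$ beyond $T$.) Choose $\epsilon=1/(2N)$. For $t\le t_{j+1}$, the interval $[t_i,t_{i+1}]$ then contributes at most $C2^{(i+j)/2}$ to the integral in \eqref{vie}, and $[0,t_{j_0}]$ contributes at most $C2^{j/2}$. Therefore
\begin{equation}\label{tail}
\int_0^{\min(t,t_{j-I})}W(t-s)g(s)\,ds\le C2^{j-I/2},\quad t\le t_{j+1},\quad j-I\ge j_0 .
\end{equation}

Suppose $p>1$. Then \eqref{dbl} gives $T-t_j\le C\ell_j$. Fix $I$ large and evaluate \eqref{vie} at $t_j$. By \eqref{tail}, $\bar W(t_j-t_{j-I})f(2^j)\ge c2^j$, so $t_j-t_{j-I}\ge c\ell_j$. Thus $T-t\asymp\ell(x(t))$. This gives the existence of $S$ along a subsequence, and the stated bounds for any limit of $u_\nu$.

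For all $p\ge1$, Helly's theorem and \eqref{x} give a pointwise limit $u$. By \eqref{ell}, the rescaled kernel is $\ell W(\ell s)/(\Gamma(\alpha+1)\bar W(\ell))$ with $\ell=\ell(\xi_\nu)$. It tends to $s^{\alpha-1}/\Gamma(\alpha)$ in $L^1_{\rm loc}[0,\infty)$. The rescaled $g/f(\xi_\nu)$ tends to $u^p$, boundedly on compact sets. By \eqref{dbl} and \eqref{tail}, the range $s'<-C_I$ contributes $O(2^{-I/2})$, uniformly for $s$ in a compact set. Passing to the limit gives \eqref{anc} and the continuity of $u$.
\end{proof}

\subsection{Real orders up to four}
Write $\hat k(s)=\int_0^\infty e^{-is\tau}k(\tau)\,d\tau=|\hat k(s)|e^{-i\theta(s)}$. The product formula for $\Gamma$ gives
\begin{equation}\label{phase}
\theta(s)=\sum_{j\ge0}\Big(\arctan\frac s{m+j}-\arctan\frac s{m+\alpha+j}\Big).
\end{equation}

\begin{lemma}\label{Llow}
Theorem \ref{T2} holds for $0<\alpha\le4$.
\end{lemma}
\begin{proof}
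Convolution with $k$ gains $\min(\alpha,1)$ derivatives in the H\"older--Zygmund scale. Hence $v$ is smooth with bounded derivatives. Put $w=v-1$ and $g=v^p-1$, so that $w=k*g$. Define
\[
\mathcal Lg=\begin{cases}-w',&\alpha\le2,\\ w'+(2m+1)\int_0^\infty me^{-mh}\big(w-w(\cdot+h)\big)\,dh,&2<\alpha\le4 .\end{cases}
\]
In the first case the symbol of $\mathcal L$ is $-is\hat k(s)$. In the second it is
\[
\frac{-is(m+1+is)}{m-is}\,\hat k(s)=\frac{-is\,m(m+1)}{m^2+s^2}\,\hat k_1(s),
\]
where $k_1$ is the density $k$ with $(m,\alpha)$ replaced by $(m+2,\alpha-2)$. For orders in $(0,2]$, \eqref{phase} gives $0<\theta(s)<\pi$ when $s>0$. In both cases, therefore, the real part of the symbol is $-d(s)$, with $d$ continuous and $d(s)>0$ for $s\ne0$.

Let $\Phi(w)=\int_0^w((1+y)^p-1)\,dy$, which is convex. Then
\[
gw'=\Phi(w)',\qquad g\,(w-w(\cdot+h))\ge\Phi(w)-\Phi(w(\cdot+h)).
\]
So $\int_a^bg\,\mathcal Lg$ is bounded below by boundary terms. Let $\chi$ be a smooth cutoff which equals $1$ on $[a,b]$, vanishes outside $[a-1,b+1]$ and has $|\chi'|\le2$. The operator $\mathcal L$ is a sum of convolutions of $g$ and $g'$ with integrable kernels whose tails decay exponentially. Hence $\int\chi g\,\mathcal L(\chi g)$ also differs from $\int_a^bg\,\mathcal Lg$ by boundary terms. Plancherel's theorem gives
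\[
\int d(s)\,|\widehat{\chi g}(s)|^2\,ds\le\varepsilon(a,b).
\]
Here $\varepsilon$ is bounded, and $\varepsilon(a,b)\to0$ as $a\to-\infty$, $b\to\infty$ provided $g,g'\to0$ at $\pm\infty$.

It follows that $\varphi*g\in L^2(\R)$ whenever $\hat\varphi\in C_c^\infty(\R\setminus\{0\})$, and so $\varphi*g\to0$ at $\pm\infty$. Every limit of translates of $g$ at $\pm\infty$ is thus bounded with spectrum in $\{0\}$, and hence constant. The only positive constant solution of \eqref{lim} is $1$, so $g,g'\to0$ at $\pm\infty$. Now $\varepsilon(a,b)\to0$, so $\varphi*g=0$ for all such $\varphi$. Therefore $g\equiv0$.
\end{proof}

\subsection{Integer orders}
From now on $\alpha=n\in\{5,\dots,11\}$ and $a_j=m+j$. Then
\[
\hat k(s)=\frac1{E(is)},\qquad E(\zeta)=\prod_{j=0}^{n-1}\Big(1+\frac\zeta{a_j}\Big),\qquad E(1)=p .
\]
Thus $k$ is a convolution of exponential densities. A solution as in Theorem \ref{T2} gives a solution of
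\begin{equation}\label{cyc}
v_j'=a_j(v_{j+1}-v_j),\quad 0\le j<n,\qquad v_0=v,\quad v_n:=v_0^p,
\end{equation}
on $\R$, which stays in a compact subset of $(0,\infty)^n$. The only equilibrium in this orthant is $\mathbf 1=(1,\dots,1)$.

\begin{lemma}\label{Llv}
Theorem \ref{T2} holds if $m\ge m_n:=\max(0,(n-6)/2)$.
\end{lemma}
\begin{proof}
Put $y_j=v_j'/v_j$, so that $y_n=py_0$ and $y_j'=(a_j+y_j)(y_{j+1}-y_j)$. Let $\eta_j=y_j/a_j$, and note that $\eta_n=\eta_0$. Direct calculation shows that $h=\sum_{j<n}\eta_j/(a_j+1)$ obeys
\[
h'=h-\tfrac12\eta^TA\eta,\qquad h=-\tfrac12\mathbf 1^TA\eta,
\]
where $A$ is the symmetric matrix with
\[
\eta^TA\eta=\sum_{j<n}\Big((\eta_{j+1}-\eta_j)^2-\frac{2\eta_j^2}{a_j+1}\Big).
\]

We claim that $A$ has $n-1$ positive eigenvalues. Since $A$ increases with $m$, it suffices to take $m=m_n$. The leading minors obey $\Delta_i=(2-2/(m+i))\Delta_{i-1}-\Delta_{i-2}$ for $i<n$, with $\Delta_0=1$ and $\Delta_{-1}=0$. In each case $\Delta_0,\dots,\Delta_{n-1}$ changes sign exactly once. To two decimals,
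\[
\begin{array}{c|ccccccc}
n&5&6&7&8&9&10&11\\\hline
\Delta_{n-1}&-1&-0.27&-0.66&-0.79&-0.81&-0.74&-0.59\\
\det A&-1.77&-0.31&-0.63&-0.59&-0.44&-0.27&-0.11
\end{array}
\]
So the leading tridiagonal block is nonsingular with one negative eigenvalue, and its Schur complement is positive. This proves the claim.

Since $\mathbf 1^TA\mathbf 1<0$, the form $A$ is positive definite on its orthogonal complement $\{h=0\}$. Hence
\[
h'\le h+Ch^2-c|\eta|^2 .
\]
Now $h$ is the derivative of the bounded function $V=\sum_{j<n}\log v_j/(a_j(a_j+1))$. If $h(t_0)<0$, the inequality keeps $h$ below a negative constant for $t\ge t_0$, which is impossible. So $h\ge0$ and $h\in L^1(\R)$, and then $\eta\in L^2(\R)$. By uniform continuity $\eta\to0$ at $\pm\infty$, which forces $v_j\to1$. Thus $\int h=0$, so $h\equiv0$ and $\eta\equiv0$.
\end{proof}

For the remaining cases we need two results of Mallet-Paret and Smith \cite{MS}. They apply because \eqref{cyc} is a monotone cyclic feedback system on $(0,\infty)^n$.
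\begin{enumerate}[(a)]
\item If a forward orbit has compact closure in the orthant and its $\omega$--limit set contains no equilibrium, then that set is a periodic orbit.
\item For a nonconstant periodic solution, each curve $t\mapsto(v_j,v_{j+1})$ is one--to--one over a least period and has nonzero velocity.
\end{enumerate}

\begin{lemma}\label{Lfreq}
If \eqref{cyc} has a nonconstant positive solution with least period $P=2\pi/\omega$, then $\theta(\omega)>\pi$.
\end{lemma}
\begin{proof}
By (b), $(v_j,v_j')$ is a simple closed curve which crosses the horizontal axis transversally. From left to right, its crossings are alternately minima and maxima of $v_j$. Each arc in either half--plane joins a minimum to a maximum lying to its right, and the arcs are disjoint. So each arc joins the $(2i-1)$th crossing to the $2i$th, for some $i$. Since the curve is connected, there are only two crossings.

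Thus $w_j=v_j'$ is positive on an interval $(\alpha_j,\beta_j)$ and negative on $(\beta_j,\alpha_j+P)$, for $0\le j\le n$. Since $(e^{a_jt}w_j)'=a_je^{a_jt}w_{j+1}$, the intervals can be chosen with
\[
\alpha_{j+1}<\alpha_j<\beta_{j+1}<\beta_j<\alpha_{j+1}+P .
\]
Their midpoints $\mu_j$ then obey $0<\mu_j-\mu_{j+1}<P/2$. As $w_n$ and $w_0$ have the same sign, $\mu_0-\mu_n\ge P$.

The function $\cos\omega(t-\mu_j)-\cos\omega(\beta_j-\mu_j)$ has the sign of $w_j$, and $w_j$ has mean zero. Hence the first Fourier coefficient of $w_j$ is a positive multiple of $e^{-i\varphi_j}$, with $|\varphi_j-\omega\mu_j|<\pi/2$. So $\varphi_j-\varphi_{j+1}\in(-\pi,2\pi)$. By \eqref{cyc} this difference is congruent to $\arctan(\omega/a_j)$ modulo $2\pi$, and is therefore equal to it. Summing gives $\theta(\omega)=\varphi_0-\varphi_n>\pi$.
\end{proof}

\subsection{An entropy inequality}
We write $\av\cdot$ for the mean over a period, and subscripts for Fourier coefficients. Put $C_*=1+\pi^2/6$.

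\begin{lemma}\label{Lent}
If $\rho$ is a measurable function on the circle, bounded between positive constants, then
\[
\av{(\rho-1)\log\rho}\ge2|\rho_1|^2+\sum_{l\ge2}\frac{|\rho_l|^2}{l^2}-C_*(\rho_0-1)^2 .
\]
\end{lemma}
\begin{proof}
Put $y=\rho_0$, $\gamma=\rho/y$ and $u=|\gamma_1|^2$. The left side equals $(y-1)\log y+y\av{\gamma\log\gamma}-\av{\log\gamma}$.

The first Lebedev--Milin inequality \cite[Chapter 5]{Du} states that $\log\av{e^\psi}\le\sum_{l\ge1}l|\psi_l|^2$ for real trigonometric polynomials $\psi$ of mean zero. Use it in $\av{\gamma\log\gamma}\ge\av{\gamma\psi}-\log\av{e^\psi}$, with $\psi_l=\gamma_l/|l|$ for finitely many $l$. This gives
\[
\av{\gamma\log\gamma}\ge\sum_{l\ge1}|\gamma_l|^2/l .
\]
Next we use Szeg\H{o}'s argument. Jensen's inequality gives $\av{\log\gamma}\le\log\av{\gamma|1+Ae^{it}+Be^{2it}|^2}$ for all complex $A,B$. The minimum of the last mean is $1-u-|\gamma_2-\gamma_1^2|^2/(1-u)$. Hence
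\[
-\av{\log\gamma}\ge-\log(1-u)+|\gamma_2-\gamma_1^2|^2 .
\]
With $\epsilon=y-1$ and $Y=2y^2-y$, it remains to prove that
\[
\mathcal E:=Yu+\log(1-u)-|\gamma_2-\gamma_1^2|^2+\sum_{l\ge2}\frac{y(y-l)}{l^2}|\gamma_l|^2-\epsilon\log y\le C_*\epsilon^2 .
\]
If $y\le1$, then $\mathcal E\le0$. In the other cases we use
\[
Zu+\log(1-u)\le Z-1-\log Z,\quad Z>0 .
\]

Let $0<\epsilon<1$. The terms with $l\ge3$ are nonpositive, and
\[
|\gamma_2-\gamma_1^2|^2+\tfrac14(1-\epsilon^2)|\gamma_2|^2\ge\tfrac15(1-\epsilon^2)u^2 .
\]
Write $Y=Z+\epsilon(1-\epsilon)/2$, where $Z=1+\frac52\epsilon+\frac52\epsilon^2$. Maximising the two parts separately in $u$ gives
\[
\mathcal E\le Z-1-\log Z+\frac{5\epsilon^2(1-\epsilon)}{16(1+\epsilon)}-\epsilon\log(1+\epsilon).
\]
Differentiation shows that $\frac52\epsilon-\log Z\le\frac45\epsilon^2$, because $4\epsilon^2-2.25\epsilon+0.35>0$. Also $\log(1+\epsilon)\ge2\epsilon/(2+\epsilon)$. Thus
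\[
\frac{\mathcal E}{\epsilon^2}\le3.3+\frac{5(1-\epsilon)}{16(1+\epsilon)}-\frac2{2+\epsilon}.
\]
The right side is convex on $[0,1]$, and at both endpoints it is less than $2.64<C_*$.

Let $\epsilon\ge1$. We have $|\gamma_l|\le1$ and $y(y-2)=\epsilon^2-1$. For $l\ge3$ we have $y(y-l)_+\le\epsilon^2-\min(\epsilon^2,\epsilon+2)$. Taking $Z=Y$ gives
\[
\mathcal E\le C_*\epsilon^2+\delta(\epsilon)-0.25-0.39\min(\epsilon^2,\epsilon+2),
\]
where $\delta(\epsilon)=3\epsilon-\log Y-\epsilon\log y$. The derivative $\delta'=2-\log y-2/(2y-1)$ is decreasing for $y\ge2$. The tangents at $\epsilon=1$ and $\epsilon=3$ therefore give
\[
\delta\le0.65\epsilon-0.12\le0.25+0.39\epsilon^2,\qquad \delta\le0.53+0.33\epsilon\le0.25+0.39(\epsilon+2).\qedhere
\]
\end{proof}

Let $c_0=-C_*$, $c_{\pm1}=1$, and $c_l=1/(2l^2)$ for $|l|\ge2$. Define the even function
\[
Q(z)=\frac{\sin^2\pi z}{\pi^2}\sum_{l\in\mathbb Z}\frac{c_l}{(z-l)^2}.
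\]
Suppose $\rho$ is positive, continuous and periodic, with period $2\pi/\omega$ and mean $1$. Let $\Omega>0$ be arbitrary. Apply Lemma \ref{Lent} to the restriction of $\rho$ to $[t,t+2\pi/\Omega]$, and average over $t$. Parseval's identity gives
\begin{equation}\label{win}
\av{(\rho-1)\log\rho}\ge\sum_{j\ne0}Q(j\omega/\Omega)\,|\rho_j|^2 .
\end{equation}
Values of $Q$ are computed from the following formula, obtained by partial fractions:
\begin{equation}\label{Q}
2z^4Q(z)=z^2+\frac z\pi\sin2\pi z+\Big(3+\frac{10}{z^2-1}+\frac4{(z^2-1)^2}\Big)\frac{\sin^2\pi z}{\pi^2}.
\end{equation}

\begin{lemma}\label{LQ}
We have $Q\le1$. The function $Q$ is increasing on $[0.24,1]$ and concave on $[3/4,1]$. Moreover,
\begin{enumerate}[(i)]
\item $Q(z)\ge1-5.6\,\pi^{-2}\sin^2\pi z$ on $[1,5/4]$;
\item $z^4Q(z)>1.43$ on $[5/4,1.9]$;
\item $z^2Q(z)>0.42$ for $z\ge20/11$.
\end{enumerate}
\end{lemma}
\begin{proof}
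We have $Q=1-\pi^{-2}\sin^2(\pi z)D(z)$, where $D(z)=\sum_{l\ne\pm1}(1-c_l)(z-l)^{-2}$. The function $D$ is positive and convex on $(0,2)$, and decreasing on $(0,1]$. It is less than $5.6$ at $1$ and at $5/4$. This gives $Q\le1$, monotonicity on $[1/2,1]$, concavity on $[3/4,1]$, and (i). On $[0.24,1/2]$, the term $l=0$ contributes more than $4$ to $Q'$, and the other terms contribute less than $1$ in absolute value.

On $[5/4,3/2]$ we have $\sin2\pi z\ge0$ and $\sin^2\pi z\ge2(z-1)$. So the right side of \eqref{Q} is at least
\[
z^2+2\pi^{-2}\big(3(z-1)+10/(z+1)+1.28\big).
\]
This is increasing, and exceeds $2.87$ at $5/4$. At $z=1.5,1.6,\dots,1.9$ the right side of \eqref{Q} exceeds $3.62$, $3.27$, $2.99$, $2.98$, $3.32$ respectively. Bounding terms separately shows that its second derivative is less than $90$ on $[1.5,1.9]$. It therefore exceeds $2.98-90/800>2.86$ there, which proves (ii). Finally, (iii) follows from \eqref{Q}, since $\sin(2\pi z)/(\pi z)>-0.16$ for $z\ge20/11$.
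\end{proof}

\subsection{A frequency inequality}
Define $G(s)=(p-1)/(E(is)-1)$ for $s\ne0$.

\begin{lemma}\label{LG}
Let $7\le n\le11$ and $0<m\le(n-6)/2$. Put $\lambda=1+2m/5$, $q=1/(2\lambda)$ and $\Omega=2.2\lambda$. If $s>0$ and $\theta(s)\ge\pi$, then
\begin{equation}\label{FI}
\re\big[(1+iqs)G(s)\big]<Q(s/\Omega).
\end{equation}
\end{lemma}
\begin{proof}
Write $s=\lambda\sigma$ and $z=\sigma/2.2$. Put $K=p/E(is)$ and $\vartheta=\theta(s)-\arctan(\sigma/2)$, and note that $\vartheta>\pi/2$. Let $J=\{1,3,4,\dots,10\}$ and
\[
R(\sigma)=\frac{11.33}\sigma\prod_{j\in J}\Big(1+\frac{\sigma^2}{j^2}\Big)^{-1/2},\qquad
\vartheta_0(\sigma)=\frac\pi2+\sum_{j\in J}\arctan\frac\sigma j .
\]
The first two steps compare all the cases with the limiting case $n=11$, $m=0$.

\textbf{Step 1: the modulus.} We claim that
\begin{equation}\label{mod}
|(1+iqs)K|\le R(\sigma),\quad 0<\sigma\le4 .
\end{equation}
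We have $|K|=\prod_{j<n}(m+j+1)/|m+j+is|$. By the Cauchy--Schwarz inequality,
\[
|m+j+is|\ge|j+i\sigma|(1+m\psi_j),\qquad\psi_j=\frac{j+0.4y}{j^2+y},\quad y=\sigma^2 .
\]
Here $\psi_j\ge\beta_j$, where $\beta_j=0.4$ for $j\le2$ and $\beta_j=1/j$ for $j\ge3$. By Jensen's inequality,
\begin{align*}
\sum_{j<n}(\psi_j-\beta_j)&\ge\frac{0.6}{1+y}+\frac{0.4}{4+y}+\sum_{j=3}^6\Big(0.4-\frac1j\Big)\frac y{j^2+y}\\
&\ge\frac1{y+2.2}+\frac{0.65y}{y+25.3}\ge0.245 .
\end{align*}
The last inequality reduces to a quadratic with negative discriminant. Since every $\beta_j\le0.4$, it follows that
\[
\prod_{j<n}(1+m\psi_j)\ge(1+0.4m)^2(1+0.645m)\prod_{j=3}^{n-1}(1+m/j).
\]
Furthermore, for $m\ge0$,
\[
(1+m)(1+m/2)(1+m/11)\le1.03\,(1+0.4m)^2(1+0.645m);
\]
the difference is a cubic whose minimum, near $m=0.49$, exceeds $0.001$. Hence
\[
|K|\le1.03\,\frac{1+m/n}{1+m/11}\prod_{j<n}\frac{j+1}{|j+i\sigma|}.
\]
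This is \eqref{mod} for $n=11$. For $n=7,8,9,10$ the second factor is at most $1.025$, $1.032$, $1.027$, $1.016$ respectively. The corresponding values of $\prod_{j=n}^{10}|j+4i|/(j+1)$ are at most $0.966$, $0.959$, $0.965$, $0.980$. Each product of corresponding entries is less than $1$, so \eqref{mod} follows.

\textbf{Step 2: the argument.} The numbers $b_j=(m+j)/\lambda=\frac52+(j-\frac52)/\lambda$ are affine in $1/\lambda$. The bound $\theta(s)\le\sum_{j=0}^{10}\arctan(\sigma/b_j)$ is convex in the $b_j$. For fixed $\sigma$, its maximum over any interval of $m$ is therefore attained at an endpoint. Using the interval $[0,5/2]$ gives $\vartheta\le\max(\vartheta_0,\vartheta_1)$, where
\[
\vartheta_1(\sigma)=\sum_{j=0}^{10}\arctan\frac{2\sigma}{j+2.5}-\arctan\frac\sigma2 .
\]
Both functions are concave. For $\vartheta_1$, the second derivatives of the terms $j=0,1$ outweigh that of the last term. At $\sigma=2.05$, to three decimals,
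\[
\vartheta_0=5.441,\quad\vartheta_0'=1.388,\quad\vartheta_1=5.421,\quad\vartheta_1'=1.948 .
\]
The tangent to $\vartheta_1$ at this point lies below $\vartheta_0$ at $0$ and at $2.05$, and hence on $[0,2.05]$. Therefore
\[
\vartheta\le\bar\vartheta(\sigma):=\begin{cases}\vartheta_0(\sigma),&\sigma\le2.05,\\ 5.442+1.95(\sigma-2.05),&\sigma>2.05 .\end{cases}
\]

\textbf{Step 3: $\sigma\ge1.35$.} Here $0<Q(z)\le1$, by Lemma \ref{LQ} and $Q(1.35/2.2)>0.01$. So the set
\[
\{\zeta:\re[(1-iqs)\zeta]\ge Q(z)|\zeta|^2\}
\]
is a disc containing $1$. If \eqref{FI} fails, this disc contains $1/G$. It then also contains the convex combination $1/K=(1-1/p)/G+1/p$. It therefore suffices to prove that
\[
\re[(1+iqs)K]=|(1+iqs)K|\cos\vartheta<Q(z).
\]
For $\sigma\le1.55$ the left side is nonpositive, since $\vartheta_0(1.55)<3\pi/2$. On $[1.55,1.65]$ it is at most
\[
R(1.55)\cos\vartheta_0(1.65)<0.411<0.427<Q(1.55/2.2).
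\]

Next, $\log R$ is concave in $\log\sigma$. Also $\log\cos\bar\vartheta$ is concave in $\sigma$ on each of the first four intervals in the table below, where $\bar\vartheta\in(3\pi/2,2\pi)$. Taking tangents at a point $\sigma_0$ bounds $R\cos\bar\vartheta$ by the convex function
\[
U(\sigma)=U_0\,(\sigma/\sigma_0)^{-\kappa_1}e^{\kappa_2(\sigma-\sigma_0)},
\]
where $U_0=R\cos\bar\vartheta$, $\kappa_1=-\sigma R'/R$ and $\kappa_2=-\bar\vartheta'\tan\bar\vartheta$, all evaluated at $\sigma_0$. On the fifth interval we replace the cosine by $1$. Lemma \ref{LQ} provides a concave minorant of $Q$ on each interval, namely $Q$ itself or the function in (i). So only the endpoints need to be compared. The last two columns give upper bounds for $U$ and lower bounds for the minorant at the endpoints.
\[
\begin{array}{c|cccc|c|c}
\sigma&\sigma_0&U_0&\kappa_1&\kappa_2&U&\text{minorant}\\\hline
{[1.65,1.85]}&1.80&0.712&2.575&3.794&0.51,\ 0.81&0.59,\ 0.84\\
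{[1.85,2.05]}&1.95&0.882&2.718&2.132&0.83,\ 0.96&0.84,\ 0.97\\
{[2.05,2.20]}&2.15&0.964&2.907&1.471&0.96,\ 0.98&0.97,\ 1\\
{[2.20,2.35]}&2.30&0.927&3.048&0.720&0.99,\ 0.91&1,\ 0.97\\
{[2.35,2.75]}&2.35&0.925&3.094&0&0.93,\ 0.58&0.97,\ 0.71
\end{array}
\]

The function $\log(z^4R)$ is concave in $\log\sigma$. Its slope is less than $0.06$ at $\sigma=3.3$ and negative at $\sigma=3.4$. Since $z^4R<1.4262$ at $\sigma=3.3$, we have $z^4R<1.43$ everywhere. With Lemma \ref{LQ}(ii), this covers $2.75\le\sigma\le4$.

For $\sigma\ge4$ we have $\sum_{j<n}\sigma^2/(b_j^2+\sigma^2)>3$, because $b_j\le\max(j,5/2)$. Hence $z^2|(1+iqs)K|$ is decreasing. At $\sigma=4$ it is less than $0.413$, by \eqref{mod}. Lemma \ref{LQ}(iii) completes this step.

\textbf{Step 4: $\sigma\le1.35$.} Now $\pi-\arctan(\sigma/2)\le\vartheta\le\vartheta_0<3\pi/2$. Therefore
\[
-|1+iqs|\cos\vartheta\ge\mu(\sigma):=\min\big(1,-\sqrt{1+\sigma^2/4}\,\cos\vartheta_0(\sigma)\big).
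\]
The function $\mu$ is positive and nonincreasing on the range where $\theta(s)\ge\pi$ is possible. Writing $E=E(is)$, we obtain
\[
-\re[(1+iqs)G]=(p-1)\frac{1-|E|\,|1+iqs|\cos\vartheta}{|E-1|^2}\ge\mu\,\frac{p-1}{1+|E|}.
\]
Since $p-1=n/m$ and $n\ge2m+6$, the right side is at least
\[
\Lambda:=\frac{\mu\,(2m+6)}{m+\Xi\sqrt{m^2+\lambda^2\sigma^2}},\qquad\Xi=\prod_{j=1}^{10}\Big(1+\frac{\sigma^2}{b_j^2}\Big)^{1/2}.
\]
As in Step 2, $\log\Xi$ is convex in $1/\lambda$, so $\Xi$ is bounded by its values at the endpoints of an interval of $m$. With $\Xi$ replaced by a constant, $\Lambda$ decreases in $m$ and in $\sigma$.

The bound on $\theta$ in Step 2 gives $\theta(s)<3.1$ for $\sigma\le0.54$. If $m\ge1$, it gives the same for $\sigma\le0.8$. The remaining cases are listed below. In each row $\Xi$, $\mu$ and $\Lambda$ are evaluated at the right endpoint in $\sigma$, and $Q$ at the left endpoint.
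\[
\begin{array}{cc|cccc}
m&\sigma&\Xi\le&\mu\ge&\Lambda\ge&-Q\le\\\hline
{(0,1]}&{[0.54,0.9]}&1.661&0.996&2.16&2.04\\
{[1,2.5]}&{[0.8,0.9]}&1.510&0.996&1.53&1.42\\
{(0,2.5]}&{[0.9,1.0]}&1.829&0.909&1.19&1.16\\
{(0,2.5]}&{[1.0,1.1]}&2.021&0.792&0.94&0.89\\
{(0,2.5]}&{[1.1,1.2]}&2.240&0.648&0.69&0.62\\
{(0,2.5]}&{[1.2,1.35]}&2.625&0.395&0.357&0.351
\end{array}
\]
In every row $\Lambda>-Q$, which proves \eqref{FI}.
\end{proof}

\section{Proofs of Main Results}\label{s7}
\begin{proof}[Proof of Theorem \ref{T2}]
By Lemmas \ref{Llow} and \ref{Llv}, we may assume the hypotheses of Lemma \ref{LG}.

\textbf{There are no periodic orbits.} Suppose \eqref{cyc} has a nonconstant positive solution of least period $2\pi/\omega$. Put
\[
\phi=p(v-1),\qquad\rho=1+\frac p{p-1}(v^p-v).
\]
By \eqref{lim}, $\av\rho=1$ and $\phi_j=G(j\omega)\rho_j$ for $j\ne0$.

We claim that $\rho>0$ and $(\rho-1)\phi\ge(\rho-1)\log\rho$. Regard $d=\rho-e^\phi$ as a function of $v$. Then
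\[
d(1)=d'(1)=0,\qquad d(0)>0,\qquad d''=p^2\big(v^{p-2}-e^{p(v-1)}\big).
\]
On $(1,\infty)$ we have $d''<0$, so $d<0$. On $(0,1)$, $d''$ is either positive, or first negative and then positive. In both cases $d>0$. Since $\rho-1$ has the sign of $v-1$, the claim follows.

Since $\rho$ is a function of $\phi$, we have $\av{(\rho-1)\phi'}=0$. Thus \eqref{win} gives
\[
\sum_{j\ne0}Q(j\omega/\Omega)|\rho_j|^2\le\av{(\rho-1)(\phi+q\phi')}=\sum_{j\ne0}\re\big[(1+iqj\omega)G(j\omega)\big]|\rho_j|^2 .
\]
By Lemma \ref{Lfreq}, $\theta(j\omega)>\pi$ for every $j\ge1$. Lemma \ref{LG} then forces $\rho_j=0$ for all $j\ne0$. So $v$ is constant, a contradiction.

\textbf{The equilibrium has one unstable direction.} Its characteristic equation is $E(\zeta)=p$. Suppose $E(is)=p'$ for some $p'\in(1,p]$ and $s>0$. Then $\theta(s)\ge2\pi$ and $G(s)\ge1$, contrary to Lemma \ref{LG}. So no root of $E(\zeta)=p'$ meets the imaginary axis for $1<p'\le p$.

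The equation $E(\zeta)=1$ has the simple root $0$, and its other roots have negative real part. By continuity, $E(\zeta)=p$ has exactly one root with $\re\zeta\ge0$. This root is $\zeta=1$, and its eigenvector $(a_0,\dots,a_{n-1})$ is positive.

\textbf{Conclusion.} Suppose $v\not\equiv1$. Let $\mathbf v$ be the corresponding solution of \eqref{cyc}, and let $X$ be the closure of its orbit. By (a) and the first part of the proof, every nonempty compact invariant subset of $X$ contains $\mathbf 1$. Hence $\mathbf v(t_i)\to\mathbf 1$ for some $t_i\to-\infty$.

Fix a small $\epsilon<|\mathbf v(0)-\mathbf 1|$. Let $s_i$ be the first time after $t_i$ at which $|\mathbf v-\mathbf 1|=\epsilon$. Then $s_i-t_i\to\infty$. A limit of $\mathbf v(s_i+\cdot)$ is a nonconstant solution in $X$ which stays within $\epsilon$ of $\mathbf 1$ for $t\le0$. It therefore lies on the one--dimensional unstable manifold. For very negative times, all components of its derivative have the same strict sign. This persists for all later times, because \eqref{cyc} is cooperative. So the solution converges monotonically to an equilibrium in $X$ other than $\mathbf 1$. There is no such equilibrium.
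\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $t^\nu\to T^-$, and take $u$ and $S$ from Lemma \ref{Lscale}. Put $A=\Gamma(m+\alpha)/\Gamma(m)$ and define $v$ by
\[
u(s)=A^{1/(p-1)}(S-s)^{-m}\,v(-\log(S-s)).
\]
Then $v$ is bounded between positive constants, and \eqref{anc} becomes \eqref{lim}. By Theorem \ref{T2}, $v\equiv1$. Since $u(0)=1$, we get $S^\alpha=A$. The sequence was arbitrary, so $(T-t)/\ell(x(t))\to A^{1/\alpha}$. Karamata's theorem and \eqref{ell} now give
\[
(T-t)W(T-t)\sim\alpha\bar W(T-t)\sim\alpha A\,\bar W(\ell(x(t)))=\frac A{\Gamma(\alpha)}\frac{x(t)}{f(x(t))}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We use the theorem of Lau and Rao \cite{LR} in the following form. Let $\nu$ be an absolutely continuous, locally finite measure on $[0,\infty)$. If $\varphi\ge0$ is continuous and nonzero, and $\varphi(y)=\int\varphi(y+z)\,d\nu(z)$ for all $y\ge0$, then $\varphi(y)=ce^{-\lambda y}$ with $\int e^{-\lambda z}\,d\nu(z)=1$.

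Applied to \eqref{anc} with $p=1$, this shows that every limit in Lemma \ref{Lscale} is $u(s)=e^s$. Hence $x(t-\ell(x(t)))/x(t)\to e^{-1}$. Since $\ell$ is slowly varying,
\[
F_U(x(t))-F_U\big(x(t-\ell(x(t)))\big)\sim\ell(x(t)).
\]
Fix $\epsilon\in(0,1)$, and let $t<t'<T$ with $t$ close enough to $T$. Step backwards from $t'$ by the map $s\mapsto s-\ell(x(s))$ until $t$ is passed, and sum. By \eqref{x}, the incomplete last step contributes $O(\ell(x(t)))$. Thus
\[
\big|F_U(x(t'))-F_U(x(t))-(t'-t)\big|\le\epsilon(t'-t)+C\ell(x(t)).
\]
Letting $t'\to T^-$ shows that $T<\infty$ exactly when $F_B$ is finite. It also gives both limits, since $\ell=o(F_B)$ when $F_B$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Move the time origin so that $y$ and $a$ are positive on $[0,T)$. By Taylor's formula, $y$ solves \eqref{vie} with $H$ a polynomial, $W(t)=a_0t^{n-1}/(n-1)!$, $r=a/a_0$ and $f(x)=x^p$. Remark \ref{rem} gives \eqref{x}, and Theorem \ref{T1} gives the result.
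\end{proof}

\end{document}
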